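# A short proof of the Pach–Swanepoel theorem on double-normal pairs, with the exact constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pach and Swanepoel proved that the maximum number of double-normal pairs among $n$ points in $\mathbb R^d$ is $\frac12(1-1/k(d))n^2+o(n^2)$, where $\lceil d/2\rceil\le k(d)\le d-1$ for $d\ge3$ and $k(d)\ge d-O(\log d)$. They proved the same for strict pairs. We give a short elementary proof, consisting of one volume lemma and one explicit point set. It also determines the constant: for both strict and non-strict pairs, it is the largest integer $k$ with $k2^k\le2^d$.

## 1. Introduction

Let $V\subset\mathbb R^d$ be finite. Two distinct points $x,y\in V$ form a *double-normal pair* if $V$ lies in the closed slab bounded by the hyperplanes through $x$ and $y$ perpendicular to $xy$. The pair is *strict* if all other points of $V$ lie in the open slab. The double-normal pairs are the edges of the *double-normal graph* of $V$. Martini and Soltan [6] asked for the maximum numbers $N_d(n)$ and $N'_d(n)$ of double-normal pairs and of strict double-normal pairs when $|V|=n$.

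### Previous results

**Theorem A** (Pach and Swanepoel [7]). *For each $d$ there are unique integers $k(d),k'(d)\ge1$ such that*
$$N_d(n)=\frac12\Big(1-\frac1{k(d)}\Big)n^2+o(n^2),\qquad N'_d(n)=\frac12\Big(1-\frac1{k'(d)}\Big)n^2+o(n^2).$$
*For $d\ge3$ we have $\lceil d/2\rceil\le k'(d)\le k(d)\le d-1$. As $d\to\infty$, we have $k(d)\ge k'(d)\ge d-O(\log d)$.*

Kupavskii [5] extended their method in two ways. He proved the upper bound $k(d)+\log_2k(d)\le d$. He also showed that $k'(k+r)\ge k$ whenever $\mathbb R^r$ contains an *acute set* of $k$ points, that is, a set determining only acute angles.

Gerencsér and Harangi [4] later constructed acute sets of $2^{r-1}+1$ points in $\mathbb R^r$. Together, these results determine $k(d)$ and $k'(d)$ to within $1$. Kupavskii noted that the first undetermined value is $k(6)$, and asked whether $k(d)=k'(d)$ for all $d$ [5, Problem 2].

### What is new

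We prove the following statement, which contains all of Theorem A.

**Theorem 1.** *Let $d\ge1$, and let $\kappa=\kappa(d)$ be the largest integer with $\kappa2^\kappa\le2^d$. Then both $N_d(n)$ and $N'_d(n)$ equal*
$$\frac12\Big(1-\frac1\kappa\Big)n^2+o(n^2).$$
*That is, $k(d)=k'(d)=\kappa(d)$.*

| $d$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\kappa(d)$ | 1 | 1 | 2 | 2 | 3 | 4 | 4 | 5 | 6 | 7 | 8 | 8 |

The inequality $k(d)\le\kappa(d)$ is Kupavskii's, and only its short proof is new. To our knowledge, the matching inequality $k'(d)\ge\kappa(d)$ is new. It gives $k(6)=4$ and answers his question affirmatively.

We quote only one result, which [5] and [7] also use to pass from multipartite subgraphs to edge counts. Let $K_k(M)$ be the complete $k$-partite graph with $M$ vertices in each class.

**Erdős–Stone theorem** [3]. *For fixed $k,M\ge1$, a graph on $n$ vertices with no subgraph $K_{k+1}(M)$ has at most $\frac12(1-1/k)n^2+o(n^2)$ edges.*

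Both halves of the proof use the following restatement of the definition. Let $V$ be a disjoint union of classes $V_1,\dots,V_k$. All pairs from different classes are double-normal pairs of $V$ if and only if
$$\langle y-x,\,z-x\rangle\ge0\quad\text{whenever $x,y$ lie in different classes and $z\in V$.}\tag{1}$$
These pairs are all strict if and only if the inequality is strict whenever $z\ne x$.

## 2. The upper bound

The following lemma is the volume argument of Danzer and Grünbaum [1], with an arbitrary dilation factor.

**Lemma 2.** *Let $\lambda>0$, and let $X\subset\mathbb R^d$ be finite with $|X|>(1+1/\lambda)^d$. Then there are distinct $a,b\in X$ such that every affine function $f\colon\mathbb R^d\to\mathbb R$ satisfies*
$$|f(a)-f(b)|\le\lambda\,\big(\max_Xf-\min_Xf\big).$$

*Proof.* Translate so that $0\in X$. Let $P=\operatorname{conv}X$, and measure volume in the linear span of $X$, which has some dimension $m\le d$. The sets $x+\lambda P$, for $x\in X$, all lie in $(1+\lambda)P$. Since $|X|\lambda^m>(1+\lambda)^m$, two of them intersect. Thus $a+\lambda p=b+\lambda q$ for some distinct $a,b\in X$ and some $p,q\in P$. Hence $f(a)-f(b)=\lambda(f(q)-f(p))$ for every affine $f$. ∎

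We use the lemma twice. With $\lambda$ near $0$, it selects a segment in each class. With $\lambda$ near $1$, it bounds the size of a set of $k2^k$ points built from these segments.

**Proposition 3.** *If for every $M$ some double-normal graph in $\mathbb R^d$ contains $K_k(M)$, then $k2^k\le2^d$.*

*Proof.* Fix $0<\delta<1/4$. Take classes $V_1,\dots,V_k$ satisfying (1), each with more than $(1+k/\delta)^d$ points. Apply Lemma 2 to each $V_h$ with $\lambda=\delta/k$. Let $a_h,b_h$ be the resulting points, and put $v_h=b_h-a_h$. Then, for every affine $f$,
$$f(V_h)\subset[0,1]\ \Longrightarrow\ |f(x+cv_h)-f(x)|\le\delta/k\quad\text{for all }x\in\mathbb R^d,\ |c|\le1.\tag{2}$$

Define the affine functions
$$f_{ij}(z)=\frac{\langle z-a_i,\,a_j-a_i\rangle}{\|a_j-a_i\|^2}\quad(i\ne j),\qquad g_h(z)=\frac{\langle z-a_h,\,b_h-a_h\rangle}{\|b_h-a_h\|^2}.$$
They have the following properties.

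* We have $f_{ij}(a_i)=0$ and $f_{ij}(a_j)=1$. Also $f_{ij}$ maps every class into $[0,1]$, because $a_i,a_j$ is a double-normal pair.
* We have $g_h(a_h)=0$ and $g_h(b_h)=1$. Also $g_h$ maps every class other than $V_h$ into $[0,1]$. Indeed, for $y$ in such a class, (1) gives $\langle y-a_h,b_h-a_h\rangle\ge0$ and $\langle y-b_h,a_h-b_h\rangle\ge0$.

For $1\le l\le k$ and $\sigma\in\{0,1\}^k$, put
$$q_{l,\sigma}=a_l+\sum_{h=1}^k\big(\sigma_h-g_h(a_l)\big)v_h,$$
and let $Q$ be the set of these points. All the coefficients $\sigma_h-g_h(a_l)$ lie in $[-1,1]$.

By (2), each of the $k$ summands changes $f_{ij}$ by at most $\delta/k$. The $h$-th summand changes $g_h$ by exactly $\sigma_h-g_h(a_l)$, and by (2) each other summand changes $g_h$ by at most $\delta/k$. Therefore
$$|f_{ij}(q_{l,\sigma})-f_{ij}(a_l)|\le\delta,\qquad|g_h(q_{l,\sigma})-\sigma_h|\le\delta.$$
In particular, all the functions $f_{ij}$ and $g_h$ map $Q$ into $[-\delta,1+\delta]$.

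If $(i,\sigma)\ne(j,\tau)$, then one of these functions takes values at $q_{i,\sigma}$ and $q_{j,\tau}$ that differ by at least $1-2\delta$. Namely, take $f_{ij}$ if $i\ne j$, and otherwise take $g_h$ with $\sigma_h\ne\tau_h$. So $|Q|=k2^k$. Moreover, since $1-2\delta>(1-4\delta)(1+2\delta)$, no two points of $Q$ satisfy the conclusion of Lemma 2 with $\lambda=1-4\delta$. Hence
$$k2^k\le\Big(1+\frac1{1-4\delta}\Big)^d.$$
Let $\delta\to0$. ∎

## 3. The construction

As in [7] and [5], each class lies on a short plane arc near a base point and has a coordinate direction of its own. In those papers the base points must form an acute set. We use vertices of a cube instead, because the private coordinates already suffice to remove the right angles. The idea of pushing cube vertices inward and lifting them also appears in [4].

Let $r\ge1$ and $k\le2^r$. Choose distinct $p_1,\dots,p_k\in\{-1,1\}^r$, and let $e_1,\dots,e_k$ be the standard basis of $\mathbb R^k$. For $1\le i\le k$ and $t\in T=\{(8r)^{-1},(8r)^{-2},\dots\}$, define
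$$x_i(t)=\big((1-t^2)\,p_i,\ 2\sqrt r\,t\,e_i\big)\in\mathbb R^r\times\mathbb R^k.$$
These points are distinct. The $i$-th class is the infinite set $\{x_i(t):t\in T\}$.

**Proposition 4.** *Let $x=x_i(t)$, $y=x_j(s)$ and $z=x_l(w)$, where $s,t,w\in T$, $j\ne i$ and $z\ne x$. Then $\langle y-x,z-x\rangle>0$.*

*Proof.* By reflecting coordinates, we may assume that $p_i=(1,\dots,1)$. Write $\langle y-x,z-x\rangle=A+B$, where $A$ is the contribution of the first $r$ coordinates and
$$B=4r\,\langle se_j-te_i,\ we_l-te_i\rangle.$$
Thus $B\ge4rt^2$ if $l\ne i$, and $B=4rt(t-w)$ if $l=i$.

The first $r$ coordinates of $x$ equal $1-t^2$, and those of $y$ and $z$ lie in $[-1,1]$. So the first $r$ coordinates of $y-x$ and of $z-x$ lie in $[-2,t^2]$.

*Case 1: $l\ne i$, or $l=i$ and $w<t$.* In the latter situation $w\le t/8$, so in both situations $B>2rt^2$. A product of two numbers in $[-2,t^2]$ is at least $-2t^2$, so $A\ge-2rt^2$. Hence $A+B>0$.

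*Case 2: $l=i$ and $w>t$.* Now $w\ge8rt$, and the first $r$ coordinates of $z-x$ all equal $-(w^2-t^2)$. Since $p_j\ne p_i$, one of the first $r$ coordinates of $y-x$ equals $-2+s^2+t^2\le-1$. The first $r$ coordinates of $y-x$ therefore sum to at most $-1+rt^2\le-\frac12$. Hence
$$A+B\ \ge\ \tfrac12(w^2-t^2)-4rt(w-t)\ =\ \tfrac12(w-t)(w+t-8rt)\ >\ 0.\qquad∎$$

## 4. Proofs of Theorem 1 and Theorem A

*Proof of Theorem 1.* If $d=1$, then $\kappa=1$ and there is at most one double-normal pair, so the statement holds. Let $d\ge2$. Then $d2^d>2^d$, so $\kappa\le d-1$.

Put $r=d-\kappa\ge1$. We have $\kappa\le2^r$, so Section 3 gives $\kappa$ infinite classes in $\mathbb R^d$. Choose $n$ points, divided as equally as possible among these classes. By Proposition 4 and the strict form of (1), every pair from different classes is a strict double-normal pair. Thus, for fixed $d$,
$$N_d(n)\ge N'_d(n)\ge\frac12\Big(1-\frac1\kappa\Big)n^2-O(1).$$

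On the other hand, $(\kappa+1)2^{\kappa+1}>2^d$. By Proposition 3, there is an $M$ such that no double-normal graph in $\mathbb R^d$ contains $K_{\kappa+1}(M)$. The Erdős–Stone theorem gives $N_d(n)\le\frac12(1-1/\kappa)n^2+o(n^2)$. ∎

*Proof of Theorem A.* By Theorem 1, the integers $k(d)=k'(d)=\kappa(d)$ satisfy the two asymptotic formulas. They are unique because $1-1/k$ determines $k$. We have just seen that $\kappa(d)\le d-1$ for $d\ge2$.

For the lower bounds, note that $\kappa(d)\ge k$ whenever $k\le2^{d-k}$. This condition holds for $k=\lceil d/2\rceil$, since $\lceil d/2\rceil\le\lfloor d/2\rfloor+1\le2^{\lfloor d/2\rfloor}$. It also holds for $k=d-\lceil\log_2d\rceil$, since $k\le d\le2^{\lceil\log_2d\rceil}$. ∎

## 5. Comparison with the earlier proofs

**Upper bound.** The proof of $k(d)\le d-1$ in [7] uses a Ramsey-type theorem on almost collinear subsets, a pruning algorithm to separate the scales of the classes, four lemmas on near-orthogonality, and a compactness argument. The sharp bound in [5] builds on all of these. It adds a long geometric case analysis and an inductive lemma on almost non-obtuse sets.

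Here Lemma 2 and Proposition 3 replace all of these steps. The saving comes from the affine invariance of Lemma 2. Each segment is short relative to its own class, for all affine functions at once, so we never need to estimate angles or compare the scales of different classes.

**Lower bounds.** The proof in [7] chooses points recursively on circular arcs and uses two base configurations. A simplex gives $\lceil d/2\rceil$. A random construction adapted from Erdős and Füredi [2], with a large-deviation estimate and a deletion step, gives $d-O(\log d)$. The version in [5] allows any acute base set, but still needs a separate construction of exponentially large acute sets.

Here a single formula, checked in two cases, gives both lower bounds and the optimal constant in every dimension.
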